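# Binary linear codes beat the Gilbert–Varshamov bound by a superlinear factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since the work of Jiang and Vardy in 2004, the largest known binary codes of length $n$ and constant relative distance have exceeded the Gilbert–Varshamov bound by a factor of order $n$. We show that this order is not optimal. For infinitely many $n$, and for every relative distance bounded away from $0$ and $1/2$, there are binary linear codes that exceed the bound by a factor $n(\log n)^{1/2-o(1)}$.

## 1. Introduction

Let $\mathrm{Vol}(n,r)=\sum_{i\le r}\binom ni$. The Gilbert–Varshamov bound gives a binary code of length $n$, minimum distance at least $d$, and size at least
$$\mathrm{GV}(n,d)=2^n/\mathrm{Vol}(n,d-1).$$
For $d/n$ bounded away from $0$ and $1/2$, the following improvements are known.

- Jiang and Vardy [1] gained a factor $cn$ with nonlinear codes. Vu and Wu [2] extended this to other alphabets.
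- Gaborit and Zémor [3] gained $cn$ with linear codes of rate $1/2$, for a sparse sequence of lengths.
- For linear codes of all rates, Hao, Huang, Livshyts and Tikhomirov [4] gained $c\sqrt n$. Recently Yuan and Zhu [5] and the paper [6] reached $cn$.

To our knowledge, it has been open whether any family of binary codes in this range, linear or not, gains more than $O(n)$. We show that one does.

**Theorem 1.** For every $\beta\in(0,1/4)$ there are $c>0$ and $s_0$ with the following property. Let $s\ge s_0$, $\ell$ and $a$ be integers with
$$s^62^s\le \ell\le \frac{a}{7\cdot 2^s},\qquad\text{and put}\qquad n=\ell\,2^s3^a+\lfloor \ell 2^s/s\rfloor .$$
For every $d$ with $\beta\le d/n\le 1/2-\beta$, there is a binary linear code of length $n$, minimum distance at least $d$, and size at least
$$c\,\frac{2^s}{s}\;n\;\mathrm{GV}(n,d).$$

**Corollary 2.** There is an infinite set $\mathcal N$ of lengths, whose consecutive elements have ratio tending to $1$, with the following property. For every $\beta$, every large $n\in\mathcal N$, and every $d$ with $\beta\le d/n\le1/2-\beta$, some binary linear code of length $n$ and minimum distance at least $d$ has size at least
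$$c_\beta\,\frac{n\sqrt{\log n}}{(\log\log n)^4}\;\mathrm{GV}(n,d).$$

*Proof.* Logarithms are to base $2$ throughout. Given a large $x$, take $s$ maximal with $s^64^s\le(\log x)/40$. Then take $a$ maximal with $s^64^s3^a\le x$, and put $\ell=\lceil x/(2^s3^a)\rceil$. We have $s^62^s\le\ell\le3s^62^s$ and $\ell2^s\le 0.075\log x\le a/7$. The resulting length lies in $[x,(1+o(1))x]$, and $2^s/s\ge c\sqrt{\log x}/(\log\log x)^4$. ∎

The theorem does not cover every length, and it does not improve the asymptotic rate.

### Method

We start from an idea that Guang, Fu and Zhang [7, Lemmas 4 and 5] use to raise the distance of a network MDS code. They group the low-weight words into classes (lines), so that a linear functional treats all words of a class alike. They then choose a functional that is nonzero on every class. The cost is the number of classes, not the number of words.

We make the classes much larger. They are the orbits of a group of order $m$, and we use only invariant functionals. Appending $t$ such functionals as new coordinates repairs about $t$ orbits of low-weight words, so the gain is about $mt$.

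If a group of odd order acts freely on $n$ coordinates, an invariant code has at most $n/m$ independent invariant functionals, and the gain stops at $n$. For groups of even order this limit disappears. The group $(\mathbb Z/2)^s$ acts trivially on the quotient of two consecutive Reed–Muller codes, and that quotient can have dimension $\binom s{\lfloor s/2\rfloor}$.

The price is that the group algebra has exponentially many ideals, each a possible source of low-weight words. We control them by a rigidity theorem, Proposition 8.

Several ingredients have precedents. Counting low-weight words by orbits, using cyclic groups of prime-power order, is due to [3], building on work of Kasami. Sorting messages by the ideal they generate follows [8, 9]. Appending coordinates that depend on a coset is Construction X [10]. Lemma 3 uses a sieve in the spirit of Schmidt [11], together with the rarity of dependencies among low-weight words, as in [5].

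**Notation.** We write $|x|$ for Hamming weight, $H$ for Shannon entropy, and $h_2$ for the binary entropy function. From Section 3 on, $\delta\in[\beta,\frac12-\frac\beta2]$, constants depend only on $\beta$, and
$$h=h_2(\delta),\qquad R=1-h,\qquad y=\frac{\delta}{1-\delta},\qquad \theta=1-2\delta,\qquad \zeta=\frac{2\sqrt y}{1+y}.$$
These five numbers are bounded away from $0$ and $1$.

## 2. Choosing the functionals

For a real $r$, let $p(r)=2^{-t}\,\#\{x\in\mathbb F_2^t:|x|<r\}$.

**Lemma 3.** Let $0<\alpha<1/4$, and let $t$ be large in terms of $\alpha$. Let $\mathcal B\subseteq\mathbb F_2^D\setminus\{0\}$, and give each $v\in\mathcal B$ a radius $r_v\in[\alpha t,(\frac12-\alpha)t]$. If
$$\Phi:=\sum_{v\in\mathcal B}p(r_v)\le2\alpha^4t,$$
then some linear map $\Lambda:\mathbb F_2^D\to\mathbb F_2^t$ satisfies $|\Lambda v|\ge r_v$ for all $v\in\mathcal B$.

*Proof.* Let $j\ge2$. Let $X_1,\dots,X_j$ be independent and uniform on balls $\{|x|<r_i\}$, where $\alpha t\le r\le r_i\le(\frac12-\alpha)t$. We claim that
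$$\Pr(|X_1+\dots+X_j|<r)\le\eta:=C_\alpha t^2e^{-8\alpha^4t}.\tag{1}$$
The law of $X_i$ is at most $O_\alpha(t)$ times the product Bernoulli law with parameter $\pi_i=r_i/t$. Make this replacement for $X_1$ and $X_2$, and fix the other summands. The bits of the sum are now independent. Each equals $1$ with probability at least $\pi_1+\pi_2(1-2\pi_1)\ge r/t+2\alpha^2$. Hoeffding's inequality gives (1). It also gives $p(r_v)\le\eta$.

Choose $\Lambda$ uniformly. Put $S=\{v\in\mathcal B:|\Lambda v|<r_v\}$ and
$$\Sigma=\sum_{Y\subseteq S,\ Y\text{ linearly independent}}(-1)^{|Y|}.$$
Linearly independent vectors have independent uniform images. The sum of $\prod_i p(r_{v_i})$ over dependent ordered $j$-tuples is at most $2^j\eta\Phi^{j-1}$, because some entry lies in the span of the earlier ones. Hence
$$\mathbb E\Sigma\ge e^{-\Phi}-2\eta e^{2\Phi}.$$

If $S=\emptyset$, then $\Sigma=1$. Otherwise choose $v_*\in S$ of least radius, and cancel $Y$ against $Y\cup\{v_*\}$ whenever $v_*\notin\operatorname{span}Y$. For each uncancelled $Y$, the vector $v_*$ is a sum of at least two elements of $Y$, and its radius is at most theirs. A given $Y$ has at most $2^{|Y|}$ such sums. By (1),
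$$\mathbb E\Sigma\le\Pr(S=\emptyset)+\eta\sum_j\frac{(2\Phi)^j}{j!}.$$
Thus $\Pr(S=\emptyset)\ge e^{-\Phi}-3\eta e^{2\Phi}>0$. ∎

## 3. The defect of a code

For a subspace $I\subseteq\mathbb F_2^m$, define
$$W_I(z)=\sum_{x\in I}z^{|x|},\qquad e(I)=\inf_{0<z\le1}\big(\log W_I(z)-\delta m\log z\big),\qquad \sigma(I)=h\dim I-e(I).$$
We call $\sigma(I)$ the *defect* of $I$. It is unchanged if every coordinate is repeated the same number of times. Put
$$\operatorname{dist}(I,I')=\dim(I+I')-\dim(I\cap I').$$
Call $I$ *transitive* if it is invariant under a transitive group of coordinate permutations.

For $z_1,\dots,z_m\in(0,1]$ and any $w\in\mathbb F_2^m$,
$$\sum_{x\in w+I}\prod_iz_i^{x_i}\le\sum_{x\in I}\prod_iz_i^{x_i}.\tag{2}$$
Indeed, the product is the probability that $x$ vanishes on a random set containing each $i$ independently with probability $1-z_i$. The number of words of $w+I$ vanishing on a given set is either zero or the same as for $I$.

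**Lemma 4.** There is a constant $\gamma>0$ such that the following hold.

(a) $|\sigma(I)-\sigma(I')|\le\operatorname{dist}(I,I')$.

(b) A uniform $x\in I^\ell$ satisfies $\Pr(|x|\le\delta m\ell)\le2^{-\ell(R\dim I+\sigma(I))}$.

(c) Suppose a random word $X$ lies in a coset of $I$ determined by a random variable $Y$, and $\mathbb E|X|=\delta m$. Then $H(X\mid Y)\le e(I)$.

(d) If $I\neq0$ is transitive, some random $X\in I$ has $H(X)=e(I)$ and $\Pr(X_i=1)=\delta$ for all $i$. In particular, $\sigma(I)\ge0$.

(e) Let $I$ be transitive. Suppose there are $u$ disjoint sets of coordinates, each of size $3$, $4$ or $6$, on each of which every word of $I$ has even weight. Suppose that after deleting one coordinate from each set, the remaining coordinates of these sets are jointly linearly independent on $I$. Then $\sigma(I)\ge\gamma u$.

*Proof.* If $I$ has codimension one in $I'$, then $W_I\le W_{I'}\le2W_I$ by (2). This gives (a). Part (b) is Markov's inequality for $z^{|x|}$. Gibbs' inequality and (2) give $H(X\mid Y)\le\log W_I(z)-\mathbb E|X|\log z$, which is (c).

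For (d), give $x\in I$ probability $z^{|x|}/W_I(z)$, with $z$ chosen so that the mean weight is $\delta m$. By transitivity, all marginals equal $\delta$. The entropy is $\log W_I(z)-\delta m\log z\ge e(I)$, and (c) gives equality. Since $X$ is determined by an information set, $H(X)\le h\dim I$.

For (e), take this $X$ and one of the sets, of size $j$. Its $j-1$ retained bits are not independent, since otherwise their sum would have bias $\theta^{j-1}\ne\theta$. By compactness, their entropy is at most $(j-1)h-\gamma$. Extending all retained coordinates to an information set gives $H(X)\le h\dim I-\gamma u$. ∎

**Lemma 5.** Let a finite group act linearly on a binary space $Y$ of dimension $b\ge1$. Suppose it permutes an indexed family of linear forms spanning $Y^*$, and all orbits on the indices have size $M$. Let $w(x)$ count the forms that are nonzero at $x$. Then for $0<\xi<1$,
$$\sum_{x\in Y}\xi^{w(x)}\le(1+\xi^{M/b})^b.$$

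*Proof.* Choose $b$ indices whose forms are a basis, and let $T$ be a random translate of this set. Each index lies in $T$ with probability at most $b/M$. Hence $w(x)\ge(M/b)\,\mathbb E w_T(x)$, where $w_T$ counts only the indices in $T$. By Jensen's inequality, $\xi^{w(x)}\le\mathbb E\,\xi^{(M/b)w_T(x)}$. Now sum over $x$. ∎

## 4. Ideals of small defect

In this section $a\ge0$ and $s\ge1$ are arbitrary. Let $Z$ be cyclic of order $N=3^a$, and let $P$ be an elementary abelian $2$-group of rank at most $s$. Put
$$G=Z\times P,\qquad m=|G|,\qquad A=\mathbb F_2[G].$$
Ideals of $A$ are transitive codes of length $m$.

Since $2$ is a primitive root modulo every power of $3$, we have $\mathbb F_2[Z]=F_0\oplus\dots\oplus F_a$. Here $F_j$ is the field generated by a primitive $3^j$-th root of unity. Its degree is $f_0=1$, or $f_j=2\cdot3^{j-1}$ for $j\ge1$. Thus $A=\bigoplus_j A_j$ with $A_j=F_j[P]$, and every ideal splits as $I=\bigoplus_j I_j$. Let $J$ be the ideal generated by all $1+g$ with $g\in P$. Each $A_j$ is local, with maximal ideal $JA_j$.

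The *level* of an ideal $I\ne0$ is the largest $j$ with $I_j\ne0$. The space $A_0\oplus\dots\oplus A_j$ consists of the words fixed by the subgroup of index $3^j$ in $Z$. So an ideal of level $j$ is a repetition of an ideal of level $j$ in $\mathbb F_2[\mathbb Z/3^j\times P]$.

For $K\le P$, let $V_K$ be the ideal of words that are constant on cosets of $K$. We show that every ideal of level $a$ and small defect is close to some $V_K$.

**Lemma 6.** There are constants $c_1,\varepsilon_1>0$ such that every ideal $I$ with $\operatorname{dist}(I,V_K)\le\varepsilon_1N/s$ satisfies $\sigma(I)\ge c_1\operatorname{dist}(I,V_K)$.

*Proof.* Write $V=V_K$ and $M=\dim V\ge N$. Put $b_1=\dim V/(I\cap V)$ and $b_2=\dim I/(I\cap V)$. Take $z=y^{1/|K|}$, so that $M\log(1+y)-\delta m\log z=Mh$.

Fix $x\in I$. A coset of $K$ on which $x$ has a fraction $\phi$ of ones contributes the factor $y^\phi+y^{1-\phi}$ to $\sum_{v\in V}z^{|x+v|}$. By log-convexity, this factor is at most $(1+y)\zeta^{2\min(\phi,1-\phi)}$. For $g\in K$, the word $(1+g)x$ has at most a fraction $2\min(\phi,1-\phi)$ of ones on that coset. Let $g_1,\dots,g_s$ generate $K$, with repetitions allowed. Then
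$$\sum_{v\in V}z^{|x+v|}\le(1+y)^M\zeta^{\sum_i|(1+g_i)x|/(s|K|)}.\tag{3}$$

Under the weights $z^{|x+v|}$, the $M$ bits of $v$ are independent, with biases at most $\theta$ in absolute value. Let $Y$ be the dual of $I\cap V$ in $V\cong\mathbb F_2^M$. By Fourier expansion and Lemma 5, the fraction of the weight carried by $v\in I\cap V$ is at most
$$2^{-b_1}W_Y(\theta)\le2^{-b_1}(1+\theta^{M/b_1})^{b_1}.$$
Now sum over $x\in I/(I\cap V)$, using (3) and applying Lemma 5 to the coordinates of the words $(1+g_i)x$. This gives
$$W_I(z)\le(1+y)^M\,2^{-b_1}(1+\theta^{M/b_1})^{b_1}(1+\zeta^{M/(sb_2)})^{b_2},$$
where a factor with $b_i=0$ is read as $1$. Hence
$$\sigma(I)\ge(R-\eta)b_1+(h-\eta)b_2,\qquad \eta=\log\big(1+\max(\theta,\zeta)^{1/\varepsilon_1}\big).$$
Take $\varepsilon_1$ small. ∎

Suppose $P=\langle g_0\rangle\times P'$ with $g_0\neq1$, and put $G'=Z\times P'$. Write words as pairs $(v,v')\in\mathbb F_2[G']^2$, so that $g_0$ swaps the two halves. An ideal $I\ne0$ determines ideals $U\subseteq W$ of $\mathbb F_2[G']$ and an ideal $I^*$ of $A$:
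$$U=\{v+v':(v,v')\in I\},\qquad W=\{v:(v,v)\in I\},$$
$$I^*=\{(v,v')\in W^2:v+v'\in U\}.$$
Both $I$ and $I^*$ have dimension $\dim U+\dim W$.

**Lemma 7.** $\sigma(I)\ge\sigma(I^*)\ge\sigma(U)+\sigma(W)$.

*Proof.* Fix $u\in U$. The words $v$ with $(v,v+u)\in I$ form a coset of $W$, while for $I^*$ they form $W$ itself. The weight of $(v,v+u)$ is $|u|+2|\operatorname{supp}v\setminus\operatorname{supp}u|$. So (2) gives $W_I(z)\le W_{I^*}(z)$, which proves the first inequality.

For the second, let $(v,v')\in I^*$ be the random word of Lemma 4(d). By Lemma 4(c),
$$e(I^*)=H(v)+H(v'\mid v)\le e(W)+e(U).\qquad∎$$

**Proposition 8 (rigidity).** After decreasing $c_1$, there is a constant $\varepsilon\in(0,c_1]$ with the following property. If $I$ has level $a$ and $\sigma(I)\le\tau:=\varepsilon N/s^3$, then
$$\operatorname{dist}(I,V_K)\le\sigma(I)/c_1\quad\text{for some }K\le P.$$

*Proof.* We induct on the rank of $P$, keeping $s$ fixed. Implied constants in this proof do not depend on $\varepsilon$ or on the rank.

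**Rank zero.** Here $I\supseteq F_a$. We show by induction on $a$ that $\sigma(I)\ge c_1\operatorname{codim}I$, provided $c_1\le\gamma^2/(1+\gamma)$. The case $a=0$ is trivial.

Let $\omega\in Z$ have order $3$. Write a word as $(x_0,x_1,x_2)$, with each part indexed by $Z/\langle\omega\rangle$. The map to $x_0+x_1+x_2$ has kernel $F_a$. So $I$ is the preimage of an ideal $\bar I$ of the same codimension. For the random word of Lemma 4(d), Lemma 4(c) gives
$$e(I)\le H(x_0)+H(x_1)+H(x_2\mid x_0,x_1)\le\tfrac23Nh+e(\bar I).$$
Thus $\sigma(I)\ge\sigma(\bar I)$. If $\bar I$ has level $a-1$, we are done by induction.

Otherwise $\bar I$ is zero or is fixed pointwise by an element $\omega'$ of order $3$. For each $i$ in an information set of $\bar I$, take the six coordinates above $i$ and $\omega'i$. Since $x_0$ and $x_1$ are unrestricted, Lemma 4(e) applies and gives $\sigma(I)\ge\gamma\dim\bar I$. It also gives $\sigma(F_a)\ge\gamma N/3$, so $\sigma(I)\ge\gamma N/3-\dim\bar I$ by Lemma 4(a). Together these yield
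$$\sigma(I)\ge\frac{\gamma^2}{1+\gamma}\cdot\frac N3\ge c_1\operatorname{codim}I.$$

**Positive rank.** It suffices to find $K''\le P$ with $\operatorname{dist}(I,V_{K''})=O(s^2\tau)$. For small $\varepsilon$, Lemma 6 then gives the stated bound.

Form $U$, $W$ and $I^*$, and write $V'_K$ for the analogue of $V_K$ in $\mathbb F_2[G']$. By Lemma 7, $U$ and $W$ have defect at most $\tau$. The ideal $W$ has level $a$, because $g_0$ fixes a nonzero vector of $I_a$. By induction,
$$\operatorname{dist}(W,V'_K)=O(\tau)\quad\text{for some }K\le P'.$$
Likewise, either $U_a=0$, or $\operatorname{dist}(U,V'_{K_1})=O(\tau)$ for some $K_1\le P'$. In the latter case $|K_1|\ge|K|$, since $U\subseteq W$ and the dimensions of $V'_K$ and $V'_{K_1}$ are multiples of $N$.

*Case 1: $U_a=0$, or $K_1\neq K$.* We claim that $\dim U=O(\tau)$, and we may assume $U\ne0$. If $U_a=0$, let $g\in Z$ have order $3$. Otherwise take $g\in K_1\setminus K$. In both cases $g\notin K$, and the ideal $U'$ of $g$-fixed words in $U\cap V'_K$ has codimension $O(\tau)$ in $U$. Therefore
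$$I'=\{(v,v')\in(V'_K)^2:v+v'\in U'\}$$
is within distance $O(\tau)$ of $I^*$, and $\sigma(I')=O(\tau)$.

As $i$ runs over an information set of $U'$, the cosets $iK$ and $giK$ are all distinct. Apply Lemma 4(e) to the sets $\{v_i,v'_i,v_{gi},v'_{gi}\}$, deleting $v'_{gi}$ from each. It gives $\sigma(I')\ge\gamma\dim U'$, which proves the claim. Hence
$$\operatorname{dist}(I,V_{\langle g_0,K\rangle})\le\dim U+\operatorname{dist}(W,V'_K)=O(\tau).$$

*Case 2: $K_1=K$.* Let $L=\langle g_0,K\rangle$, and let $g_1,\dots,g_r$ be a basis of $K$. Put $\partial_i=1+g_i$ for $0\le i\le r$. Identify $V_L$ with $\mathbb F_2^M$, where $M=|G/L|$. Then $\dim I=2M+O(\tau)$. Both $I\cap\ker\partial_0$ and $I\cap V_L$ have dimension $M+O(\tau)$.

Let $\mathcal A$ be the space of words $x$ with $\partial_ix\in V_L$ for all $i$. These are the words that are affine functions on each coset of $L$. The ideal $I^\circ=I\cap\mathcal A$ has codimension $O(s\tau)$ in $I$. Indeed, the condition $\partial_0x\in V_L$ costs at most $\operatorname{dist}(U,V'_K)$ dimensions. Once it holds, each $\partial_ix$ is fixed by $g_0$, so each further condition costs at most $\operatorname{dist}(W,V'_K)$. Counting dimensions gives:

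$(\ast)$ Under $\partial_0$, every subspace of codimension $O(s\tau)$ in $I^\circ$ maps onto a subspace of codimension $O(s\tau)$ in $\mathbb F_2^M$.

Choose a linear section of $\partial_0:I^\circ\to\partial_0I^\circ$. Choose $M\times M$ matrices $C_i$ such that $\partial_ix=C_i\partial_0x$ on the image of the section. Define
$$\tilde I=\{x\in\mathcal A:\partial_ix=C_i\partial_0x\text{ for }1\le i\le r\}.$$
This space has dimension $2M$, and it contains both $V_L$ and the image of the section. So $\operatorname{dist}(I,\tilde I)=O(s\tau)$, and $\sigma(\tilde I)\le O(s\tau)$.

*Each $C_i$ is nearly diagonal.* Take $z=y^{1/|K|}$ and $\xi=2y/(1+y^2)<1$. Fix the linear part of a word on a coset of $L$, and sum over its two possible constant terms. The coset contributes $1+y^2$ to $W_{\tilde I}(z)$ if the linear part is zero, and $2y$ otherwise. Therefore
$$W_{\tilde I}(z)\le(1+y)^{2M}\,\Pi_i,\qquad \Pi_i=\mathbb E\,\xi^{|\operatorname{supp}C_iu\,\setminus\,\operatorname{supp}u|},$$
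where the bits of $u\in\mathbb F_2^M$ are independent and equal $1$ with probability $\xi/(1+\xi)$. It follows that $\sigma(\tilde I)\ge-\log\Pi_i$.

Let $\rho$ be the largest size of an invertible submatrix $C_i[T,S]$ with $S\cap T=\emptyset$. Let $T'$ contain each element of $T$ independently with probability $1-\xi$. Then $\Pi_i$ is at most the probability that $(C_iu)_j=0$ for all $j\in T'$ with $u_j=0$.

Condition on $T'$ and on the bits of $u$ outside $S$. These requirements become linearly independent equations in the bits inside $S$. Any $b$ such equations determine $b$ bits from the others, so they hold with probability at most $(1+\xi)^{-b}$. Here $b$ is binomial with parameters $\rho$ and $(1-\xi)/(1+\xi)$. Thus
$$\Pi_i\le\Big(1-\frac{\xi(1-\xi)}{(1+\xi)^2}\Big)^{\rho},$$
and so $\rho=O(s\tau)$.

By the maximality of $\rho$, the Schur complement $C_i-C_i[\cdot,S]\,C_i[T,S]^{-1}C_i[T,\cdot]$ is diagonal on the rows and columns outside $S\cup T$. Hence $C_i$ differs from a diagonal matrix by a matrix of rank at most $5\rho$.

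*The diagonal is nearly constant.* Let $S_i\subseteq G/L$ be the support of that diagonal. The identity $\partial_ix=1_{S_i}\cdot\partial_0x$, with the product taken coordinatewise, holds on a subspace of codimension $O(s\tau)$ in $I^\circ$. For $g\in G$, the same identity with $gS_i$ holds on the translated subspace.

On the intersection of the two subspaces, $\partial_0x$ vanishes on $S_i\triangle gS_i$. So $|S_i\triangle gS_i|=O(s\tau)$ by $(\ast)$. Averaging over $g$ gives $\min(|S_i|,M-|S_i|)=O(s\tau)$.

Consequently there are $\lambda_i\in\{0,1\}$ such that $\partial_ix=\lambda_i\partial_0x$ for all $i\ge1$, on a subspace of codimension $O(s^2\tau)$ in $I^\circ$. This subspace is fixed pointwise by $K''=\langle g_ig_0^{\lambda_i}:1\le i\le r\rangle$. Since $\dim V_{K''}=2M$, we obtain $\operatorname{dist}(I,V_{K''})=O(s^2\tau)$. ∎

Call an ideal of level $j$ *tight* if $\sigma(I)\le\varepsilon3^j/s^3$, and *loose* otherwise. By Proposition 8, a tight ideal of level $j$ lies within distance $\sigma(I)/c_1$ of some
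$$V_{K,j}=V_K\cap(A_0\oplus\dots\oplus A_j).$$
Put $\nu(I)=\dim I/JI$.

**Lemma 9.**

(a) At most $2^{(2^s+2)b}$ ideals lie at distance $b$ from a given ideal $V$.

(b) At most $2^{(2^s+1)b}$ ideals have $\nu(I)=b$.

(c) Every loose ideal satisfies $\nu(I)\le8s^4\sigma(I)/\varepsilon$.

*Proof.* (a) Pass from $V$ down to $V\cap I$ and then up to $I$, changing one component by one $F_j$-dimension at each step. Such a step has size $f_j$ and at most $2^{2^sf_j}$ choices. There are at most $4^b$ choices for the sequence of step sizes and the turning point.

(b) By Nakayama's lemma, $I_j$ is generated by $\nu(I_j)/f_j$ elements. There are at most $2^b$ choices for these numbers, and then at most $2^{2^sb}$ choices for the generators.

(c) First let $I$ be tight of level $j$. We have $\nu(V_{K,j})=3^j$, and $J$ has at most $s$ generators. So
$$\nu(I)\le3^j+s\operatorname{dist}(I,V_{K,j})\le2\cdot3^j.$$

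Now let $I$ be loose of level $j$, so that $3^j<s^3\sigma(I)/\varepsilon$. We show that $\nu(I)\le4(r+1)s^3\sigma(I)/\varepsilon$, by induction on the rank $r$ of $P$. For $r=0$, use $\nu(I)=\dim I\le3^j$.

For $r>0$, the exact sequence $0\to W\to I\to U\to0$ gives $\nu(I)\le\nu(U)+\nu(W)$. The tight ideals among $U,W$ contribute at most $4\cdot3^j$ in total. The loose ones contribute at most $4rs^3\sigma(I)/\varepsilon$, by induction and Lemma 7. ∎

## 5. Proof of Theorem 1

Let $P$ have rank $s$, so that $m=2^s3^a$. Put
$$n'=\ell m,\qquad t=\lfloor\ell2^s/s\rfloor,\qquad n=n'+t,\qquad \delta=d/n'.$$
Below, $o(1)$ refers to $s\to\infty$, uniformly in the other parameters. The hypotheses give
$$s^64^s\le\ell2^s\le\tfrac1{10}\log n,\qquad N\ge n/\log n,$$
and $\delta\in[\beta,\frac12-\frac\beta2]$ for large $s$.

Let $c_0>0$ be a small constant, to be fixed in Section 5.4. Define
$$\mu=\frac{2^{k-n'}}{m}\binom{n'}d,\qquad \Phi_0=\mu\Big(\frac{1+y}2\Big)^t,$$
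where the integer $k$ is chosen so that $c_0t/2<\Phi_0\le c_0t$.

Since $t=O(\log n)$,
$$\mathrm{Vol}(n,d-1)\ge\sum_i\binom ti\binom{n'}{d-1-i}=(1+o(1))\,y(1+y)^t\binom{n'}d.$$
Hence
$$2^k/\mathrm{GV}(n,d)\ge(1+o(1))\,y\,m\,\Phi_0\ge c\,n\,2^s/s.$$
It therefore suffices to construct a code of dimension $k$. By Stirling's formula,
$$0\le k-Rn'\le(\tfrac32+o(1))\log n.\tag{4}$$

### 5.1 The message space

Put $k_0=\lfloor R\ell\rfloor-2s^2-2$ and $i=\lfloor s/2\rfloor$. Define
$$Q_1=(J^{i+1}A_0)^{\oplus k_0}\subseteq Q_2=(J^iA_0)^{\oplus k_0}.$$
Since $A_0\cong\mathbb F_2[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$, the quotient $Q_2/Q_1$ has dimension $k_0\binom si$. The group $G$ acts trivially on it.

By (4), the integer
$$k-2^sk_0(N-1)-\dim Q_1-t=(R\ell-k_0)m+O(\log n)$$
is positive and $O(s^2m)$. Write it as $q+2^{s+1}\sum_{j=1}^aq_j3^{j-1}$, where $0\le q<2^{s+1}$, $q_j\in\{0,1,2\}$ for $j<a$, and $0\le q_a=O(s^2)$. Set $k_j=k_0+q_j$ for $j\geq1$, and $D=t+q$.

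For large $s$ we have $D\le k_0\binom si$. So we can choose a subspace $Q$ with $Q_1\subseteq Q\subseteq Q_2$ and $\dim Q/Q_1=D$. Define the $A$-modules
$$\mathcal M=Q\oplus\bigoplus_{j\ge1}A_j^{k_j}\ \subseteq\ \mathcal M^+=\bigoplus_{j\ge0}A_j^{k_j}.$$
Then $\dim\mathcal M=k$. The projection
$$\chi:\mathcal M\to Q/Q_1\cong\mathbb F_2^D$$
is linear and constant on $G$-orbits.

Choose independent uniform matrices $B_j\in A_j^{k_j\times\ell}$. For $u\in\mathcal M^+$, put
$$\mathrm{Enc}(u)=\sum_ju_jB_j\in A^\ell=\mathbb F_2^{n'}.$$
The weight of $\mathrm{Enc}(u)$ is constant on $G$-orbits. Let $I(u)$ be the ideal generated by the entries of $u$. Then $\mathrm{Enc}(u)$ is uniform on $I(u)^\ell$.

Call $u$ *generic* if $I(u)\supseteq A_j$ for every $j$ with $f_j>\log n$.

### 5.2 Messages that are not generic

**Lemma 10.** With probability $1-o(1)$, every nonzero $u\in\mathcal M^+$ that is not generic satisfies $|\mathrm{Enc}(u)|>d$.

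*Proof.* Put $\kappa_j=k_j-R\ell$ and $\kappa(I)=\sum_j\kappa_j\dim I_j$. Then $|\kappa_j|=O(s^2)$ for all $j$, and $\kappa_j\le-2s^2$ for $j<a$. By (4),
$$\kappa(A)=\dim\mathcal M^+-Rn'\le k-Rn'+\ell2^s\le1.7\log n.$$
At most $\prod_j|I_j|^{k_j}$ messages have $I(u)=I$. By Lemma 4(b), the expected number of them with $|\mathrm{Enc}(u)|\le d$ is at most
$$2^{\kappa(I)-\ell\sigma(I)}.\tag{5}$$

*Loose ideals.* Let $I$ be loose of level $j$. Then $\kappa(I)=O(s^22^s3^j)$, whereas $\ell\sigma(I)\ge\varepsilon s^32^s3^j$. So (5) is at most $2^{-\ell\sigma(I)/2}$ for large $s$. By Lemma 9(b) and (c), the sum of (5) over all loose ideals is at most
$$\sum_{b\ge1}2^{(2^s+1)b-\varepsilon s^22^sb/16}=o(1).$$

*Tight ideals.* Assign to each tight ideal $I$ of level $j$ a subgroup $K$ with $\operatorname{dist}(I,V_{K,j})\le\sigma(I)/c_1$. There are at most $2^{s^2}$ subgroups. By Lemma 9(a), the ideals with given $j$, $K$ and distance $b$ contribute at most
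$$2^{\kappa(V_{K,j})+(2^s+O(s^2)-c_1\ell)b}\le2^{\kappa(V_{K,j})-2b}.$$
There are three cases.

- **$j<a$.** Here $\kappa(V_{K,j})\le-2s^23^j$. The sum over $j$, $K$ and $b$ is $o(1)$.
- **$j=a$ and $K=1$.** Here $V_{K,j}=A$. A message that is not generic has $b>\log n$. These messages contribute $O(n^{1.7-2})=o(1)$.
- **$j=a$ and $K\ne1$.** Here $\kappa(V_K)=\kappa(A)/|K|\le0.85\log n$. So the expected number of offending messages is at most $2^{s^2+1}n^{0.85}=o(N)$. They form a $Z$-invariant set, and $Z$ acts freely on it because $u_a\ne0$. If this set is nonempty, it has at least $N$ elements. By Markov's inequality, that has probability $o(1)$. ∎

### 5.3 Generic messages

**Lemma 11.** For every generic $u$ and every $w$,
$$\Pr(|\mathrm{Enc}(u)|=w)\le3\cdot2^{-n'}\binom{n'}d\,y^{d-w}.$$

*Proof.* Let $j_0$ be maximal with $f_{j_0}\le\log n$. The subgroup of index $3^{j_0}$ in $Z$ splits the coordinates into $b=\ell2^s3^{j_0}\le\log^2n$ orbits, each of size at least $\sqrt n$. Condition on $B_0,\dots,B_{j_0}$. Then $\mathrm{Enc}(u)$ is uniform among the $2^{n'-b}$ words with prescribed parities on these orbits.

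Let $x$ have independent Bernoulli$(\delta)$ bits. Consider the probability that $|x|=w$ and that $x$ has the prescribed parities. Expand the parity conditions in characters. The probability becomes $2^{-b}$ times a signed sum of the terms
$$\mathbb E\big[1_{|x|=w}(-1)^{\sum_{i\in S}x_i}\big],$$
where $S$ runs over the unions of orbits.

The two terms with $S$ empty or full are each at most $\Pr(|x|=d)$ in absolute value, since $d$ is the mode of $|x|$. By Fourier inversion in the weight, every other term has absolute value at most
$$\max_{z\in\mathbb C,\ |z|=1}\big|(1-\delta+\delta z)(1-\delta-\delta z)\big|^{\sqrt n}\le\big(1-2\delta(1-\delta)\big)^{\sqrt n}.$$
Since $\Pr(|x|=d)\ge1/(n+1)$ and $b\le\log^2n$, the probability in question is at most $3\cdot2^{-b}\Pr(|x|=d)$. Divide by $\delta^w(1-\delta)^{n'-w}$ to count the words, and then by $2^{n'-b}$. ∎

### 5.4 Repairing the bad orbits

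The group $G$ acts faithfully on $A_a$, so every orbit of generic messages has size $m$. Call such an orbit in $\mathcal M$ *bad* if its *shortfall* $r=d-|\mathrm{Enc}(u)|$ is positive.

By Lemma 11, the expected number of bad orbits with shortfall $r$ is at most $3\mu y^r$. For bad orbits inside $\ker\chi$, it is at most $3\mu2^{-D}y^r$.

Since $\zeta$ is bounded away from $1$, we can choose $\alpha=\alpha(\beta)\in(0,1/4)$ with
$$\frac{2y^{1/2-\alpha}}{1+y}\le1-\alpha\qquad\text{and}\qquad2^{h_2(\alpha)}\le1+y.$$
Recall that $\mu=\Phi_0(2/(1+y))^t$, that $\Phi_0\le c_0t$, and that $D\ge t$. We obtain three estimates.

1. The expected number of bad orbits in $\ker\chi$ is $O(\Phi_0(1+y)^{-t})=o(1)$.
2. The expected number of bad orbits with $r>(\frac12-\alpha)t$ is $O(\Phi_0(1-\alpha)^t)=o(1)$.
3. The sum of $p(\max(r,\alpha t))$ over all bad orbits has expectation at most $C\Phi_0$, where $C$ does not depend on $c_0$.

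The third estimate follows from
$$\sum_{r\ge1}y^rp(r)=\frac y{1-y}\Big(\frac{1+y}2\Big)^t\qquad\text{and}\qquad p(\alpha t)\le2^{(h_2(\alpha)-1)t}\le\Big(\frac{1+y}2\Big)^t.$$

Take $c_0=\alpha^4/C$. By Markov's inequality, we can fix the matrices $B_j$ so that the conclusion of Lemma 10 holds, no orbit of the kinds in estimates 1 and 2 occurs, and the sum in estimate 3 is at most $2\alpha^4t$.

Let $\mathcal B\subseteq\mathbb F_2^D\setminus\{0\}$ be the set of values of $\chi$ on bad orbits. For $v\in\mathcal B$, let $r_v$ be the largest value of $\max(r,\alpha t)$ among the bad orbits on which $\chi=v$. Each orbit has a single value of $\chi$, so $\sum_vp(r_v)\le2\alpha^4t$. Lemma 3 gives a linear map $\Lambda$ with $|\Lambda v|\ge r_v$ for all $v\in\mathcal B$.

Consider the linear map
$$\mathcal M\to\mathbb F_2^{n},\qquad u\mapsto\big(\mathrm{Enc}(u),\ \Lambda\chi(u)\big).$$
If $u\neq0$ lies in no bad orbit, the first part already has weight at least $d$. If $u$ lies in a bad orbit, the second part makes up the shortfall. So the map is injective, and its image has dimension $k$ and minimum distance at least $d$. This proves Theorem 1. ∎
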